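# A short computation of the universal minimal flow of the homeomorphism group of the Lelek fan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartošová and Kwiatkowska proved that the universal minimal flow of the homeomorphism group of the Lelek fan is the space of maximal chains of subcontinua containing the root. We give a short proof that works directly on the fan. Beyond general topology, it uses only the finite dual Ramsey theorem and Pestov's fixed point theorem for the increasing homeomorphisms of an interval.

## 1. Introduction

Fix a Cantor set $K$ in the unit circle of $\mathbb R^2$. The *Lelek fan* $L$ is a nondegenerate subcontinuum of the Cantor fan $\{tu:u\in K,\ 0\le t\le1\}$ whose endpoints are dense in $L$. It is unique up to homeomorphism [BO, C], and its *root* is $0$. Let $G$ be the homeomorphism group of $L$, with the topology of uniform convergence.

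A *flow* is a continuous action on a nonempty compact Hausdorff space. It is *minimal* if every orbit is dense. The *universal minimal flow* is the minimal flow that maps continuously and equivariantly onto every minimal flow.

Let $\exp L$ be the space of nonempty closed subsets of $L$, with the Hausdorff metric. A *chain* is a subset of $\exp L$ linearly ordered by inclusion. Let $Y\subset\exp\exp L$ be the space of maximal chains all of whose members are connected and contain $0$.

**Theorem** (Bartošová–Kwiatkowska [BK3]). *The universal minimal flow of $G$ is $Y$.*

### Previous work

Spaces of maximal chains were introduced into the subject by Uspenskij [U]. Glasner and Weiss [GW] used the dual Ramsey theorem to prove the analogous theorem for the Cantor set.

The proof in [BK3] presents $L$ as a quotient of a projective Fraïssé limit $\mathbb L$, constructed in [BK1]. It expands finite fans by chains and proves the amalgamation, expansion and Ramsey properties for the expanded class. The Ramsey property rests on the dual Ramsey theorem and a product Ramsey theorem from [BK2]. Stone duality and the Kechris–Pestov–Todorčević correspondence then give the universal minimal flow of $\operatorname{Aut}(\mathbb L)$. Finally, the result is transferred to $G$ by a density theorem for the stabilizer of a generic chain and a comparison of two uniformities.

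I know of no other proof. The recent paper [BoK] cites [BK3] for the result. Iyer [I] gives general Ramsey criteria, again in terms of projective Fraïssé limits, for a homeomorphism group to have a trivial or a metrizable universal minimal flow.

### What is new

The contribution is the proof. Given any $G$-flow $X$, we construct equivariant maps into $X$ from three spaces in turn: sequences of paths in $L$, dense sequences of points of $L$, and chains. Pestov's theorem lets us forget how the paths are parametrized. The dual Ramsey theorem lets us forget repeated terms of a sequence. Two sequences that determine nearby chains become uniformly close after some terms are repeated, and this gives a continuous map $Y\to X$.

The argument needs no Fraïssé limit, no Ramsey theorem for fans, no generic chain and no transfer between groups. No result of [BK1, BK2, BK3] is used.

The use of the dual Ramsey theorem follows [GW, BK3]. Treating parametrizations and endpoints separately parallels the two Ramsey ingredients of [BK3]. The geometric input, Proposition 2, is a variant of the homogeneity results in [BK1, KK], and we prove it in full.

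### The two quoted theorems

Let $H_+$ be the group of increasing homeomorphisms of $[0,1]$, with the topology of uniform convergence. The first theorem is a classical consequence of the finite Ramsey theorem.

**Theorem A** (Pestov [P]). *Every $H_+$-flow has a fixed point.*

The same holds for each finite power $H_+^k$: apply Theorem A to one factor at a time, acting on the fixed points of the previous factors.

Write $\mathbb N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. For finite or infinite sequences $a,b$, write $a\sim b$ if they become equal after deleting every term that repeats an earlier term. Note that $a\sim b$ implies $\alpha\circ a\sim\alpha\circ b$ for every map $\alpha$. A surjection $s$ from $[N]$ or $\mathbb N$ onto $[m]$ is *rigid* if $s\sim(1,\dots,m)$.

**Theorem B** (Graham–Rothschild [GR]). *For positive integers $k\le m$ and $r$ there is $N$ with the following property. For every $r$-colouring of the rigid surjections $[N]\to[k]$, there is a rigid surjection $s:[N]\to[m]$ such that $t\circ s$ has the same colour for all rigid surjections $t:[m]\to[k]$.*

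We use it in the following form.

**(B′)** *For $k\le m$ and $r$ there is $N$ such that, for every $r$-colouring of all surjections $[N]\to[k]$, there is a surjection $s:[N]\to[m]$ for which $w\circ s$ and $w'\circ s$ have the same colour whenever $w\sim w'$ are surjections $[m]\to[k]$.*

Indeed, $w\sim w'$ means that $w=\pi\circ t$ and $w'=\pi\circ t'$, with $t,t'$ rigid and $\pi$ a permutation of $[k]$. So apply Theorem B with $r^{k!}$ colours, colouring a rigid surjection $v:[N]\to[k]$ by the list of the colours of all the $\pi\circ v$.

Throughout, $|\cdot|$ is the Euclidean norm, and $d$ denotes the supremum metrics and Hausdorff metrics derived from it.

## 2. Approximation by homeomorphisms

A set is *star-shaped* if it contains the segment $[0,x]$ whenever it contains $x$. Since $K$ is zero-dimensional, a closed subset of the Cantor fan containing $0$ is connected if and only if it is star-shaped.

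By a *fan* we mean a nonempty compact star-shaped set $A\ne\{0\}$ contained in $[0,\infty)K$. Its *legs* are its maximal segments $[0,e]$, and the points $e$ are its *tips*. We call $A$ a *Lelek fan* if its tips are dense, as they are for $L$. Put
$$\|A\|=\max_{x\in A}|x|,\qquad \ell_A(u)=\max\{t\ge0:tu\in A\}\quad(u\in K).$$
Let $D(A)\subset K$ be the closure of the set of directions $x/|x|$ of nonzero points of $A$. The *width* of $A$ is the diameter of $D(A)$.

A *sector* of $A$ is a fan of the form $A\cap[0,\infty)U$ with $U\subset K$ clopen. A sector with $0$ removed is open in $A$, so a sector of a Lelek fan is a Lelek fan. A *decomposition* $A=A_1\vee\dots\vee A_n$ is a cover by sectors that pairwise meet only in $0$. The sets $D(A_i)$ then form a clopen partition of $D(A)$.

We use three facts about a Lelek fan $A$.

* **(F1)** Every nonempty open subset of $A$ contains infinitely many tips, since $A$ has no isolated points. So a finite union of legs is nowhere dense.
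* **(F2)** There are decompositions into sectors of arbitrarily small width. If $Q_1,\dots,Q_n\subset A\setminus\{0\}$ are nonempty compact sets and no leg meets two of them, there is a decomposition with $Q_i\subset A_i$. Both hold because $K$ is zero-dimensional.
* **(F3)** If $A_k$ are sectors with widths tending to $0$ and $u\in D(A_k)$ for all $k$, then $\|A_k\|\to\ell_A(u)$, by compactness.

The next lemma is the uniqueness theorem of [BO, C] with control of the norm. Such controlled versions are known; see [DvM, KK].

**Lemma 1.** *For Lelek fans $A,B$ and $\varepsilon>0$, there is a homeomorphism $h:A\to B$ with $h(0)=0$ and*
$$\bigl||h(x)|-|x|\bigr|\le\bigl|\|A\|-\|B\|\bigr|+\varepsilon\qquad(x\in A).$$

*Proof.* First, any decomposition $A=A_1\vee\dots\vee A_n$ can be matched by a decomposition $B=B_1\vee\dots\vee B_n$ in which all ratios $\|B_i\|/\|A_i\|$ are as close as we like to $\rho=\|B\|/\|A\|$. Say $\|A_1\|=\|A\|$, and take a tip $e_1$ of $B$ with $|e_1|=\|B\|$. The leg $[0,e_1]$ contains a point of norm $\rho\|A_i\|$ for each $i$. By (F1) we can therefore choose further distinct tips $e_2,\dots,e_n$ with $|e_i|$ close to $\rho\|A_i\|$. Let $B_2,\dots,B_n$ be thin sectors around these tips, and let $B_1\ni e_1$ be the remaining sector. This works by (F3).

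Rescaling $A$ by $\rho$ moves its points by at most $\bigl|\|A\|-\|B\|\bigr|$, so we may assume $\|A\|=\|B\|$. Fix $0<\eta<1$ with $\eta\|A\|\le\varepsilon$.

Starting from the matched pair $(A,B)$, we build successively finer matched decompositions. At stage $k\ge1$, take each pair matched at the previous stage. Cut its $A$-side if $k$ is odd, or its $B$-side if $k$ is even, into sectors of width less than $1/k$. Match these on the other side as above.

Let $\lambda_k:D(A)\to(0,\infty)$ take the value $\|B'\|/\|A'\|$ on $D(A')$, for each pair $(A',B')$ of stage $k$. Then $\lambda_0=1$, and we can arrange that $|\lambda_k-\lambda_{k-1}|\le2^{-k}\eta$. So $\lambda_k$ converges uniformly to a continuous function $\lambda$ with $|\lambda-1|\le\eta$.

The matched clopen partitions of $D(A)$ and $D(B)$ have mesh tending to $0$, so they define a homeomorphism $\sigma:D(A)\to D(B)$. By (F3), $\ell_B(\sigma(u))=\lambda(u)\ell_A(u)$. Hence
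$$h(tu)=t\lambda(u)\sigma(u)\qquad(u\in D(A),\ 0\le t\le\ell_A(u))$$
is a continuous bijection $A\to B$. It changes norms by at most $\eta\|A\|\le\varepsilon$. ∎

Call a continuous map $f:L\to L$ *order-preserving* if $f(0)=0$ and $x\in[0,y]$ implies $f(x)\in[0,f(y)]$. Every $g\in G$ is order-preserving: it fixes the unique branch point $0$, and so maps the arc $[0,y]$ onto $[0,g(y)]$.

**Proposition 2.** *For every $\varepsilon>0$ there is $\delta>0$ such that every order-preserving $f:L\to L$ with $\delta$-dense image satisfies $d(f,g)\le\varepsilon$ for some $g\in G$.*

*Proof.* We obtain the bound $5\varepsilon$, which suffices. Decompose $L=B_1\vee\dots\vee B_n$ into sectors of width less than $\varepsilon$. Fix $0<\eta<\varepsilon$ with $2\eta<\|B_i\|$ for all $i$. Choose $\delta$ so that every $\delta$-dense subset of $L$ meets each of the nonempty open sets $\{y\in B_i:|y|>\|B_i\|-\eta\}$.

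Given $f$, the compact sets
$$Q_i=\{x:f(x)\in B_i,\ |f(x)|\ge\eta\}$$
are nonempty and omit $0$. No leg meets two of them, since $f$ maps each leg into a leg. By (F2), take $L=A_1\vee\dots\vee A_n$ with $Q_i\subset A_i$. On $A_i\setminus Q_i$ we have $|f|<\eta$. So the maximum of $|f|$ on $A_i$ lies between $\|B_i\|-\eta$ and $\|B_i\|$.

Now re-embed $L$ in the plane by
$$j(0)=0,\qquad j(x)=\bigl(|f(x)|+\eta|x|\bigr)\frac{x}{|x|}.$$
This map is continuous and preserves directions, and $|j|$ is strictly increasing along each leg. So $j$ is an embedding and each $j(A_i)$ is a Lelek fan. Also $\|j(A_i)\|$ is within $\eta$ of $\|B_i\|$.

Lemma 1 gives homeomorphisms $h_i:j(A_i)\to B_i$ that fix $0$ and change norms by at most $2\eta$. The maps $h_i\circ j$ combine into $g\in G$ with
$$\bigl||g(x)|-|f(x)|\bigr|\le3\eta\qquad(x\in L).$$
If $|f(x)|<\eta$, then $|g(x)-f(x)|\le5\eta$. Otherwise $f(x)$ and $g(x)$ lie in the same $B_i$, and $|g(x)-f(x)|\le3\eta+\varepsilon$. ∎

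## 3. The flow $Y$ is minimal

We recall the standard description of $Y$: it consists of the closed connected chains of star-shaped sets that have $\{0\}$ and $L$ as members.

To see this, let $c\in Y$. By maximality, $c$ is closed and has $\{0\}$ and $L$ as members. It has no consecutive members $C\subsetneq C'$, since maximality would force $C'=C\cup\{x\}$, which is disconnected. A compact chain carries its order topology, so $c$ is connected. Conversely, let $c$ fit the description, and let $S\in\exp L$ be comparable with all its members. The nonempty closed sets $\{C\in c:C\subset S\}$ and $\{C\in c:C\supset S\}$ cover $c$. So they meet, and $S\in c$.

The description is preserved by Hausdorff limits, and $\{tL:0\le t\le1\}$ satisfies it. Thus $Y$ is a nonempty closed invariant subset of the $G$-flow $\exp\exp L$.

**Lemma 3.** *For $c\in Y$ and $\varepsilon>0$ there are $x_1,\dots,x_n\in L$ with the following property. Suppose that a closed chain $c'$ has, for each $j\le n$, a member $S$ with*
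$$\{x_1,\dots,x_j\}\subset S\subset[0,x_1]\cup\dots\cup[0,x_j].\tag{1}$$
*Then $d(c,c')\le2\varepsilon$.*

*Proof.* As $c$ is connected, it has members $\{0\}=C_0\subset\dots\subset C_m=L$ with $d(C_i,C_{i+1})<\varepsilon$. Put $C_{m+1}=L$. Choose a finite $\varepsilon$-dense subset $F_i$ of each $C_i$. Let $x_1,\dots,x_n$ list $F_0$, then $F_1$, and so on up to $F_m$.

Since the $C_i$ are star-shaped, (1) gives $S_i\in c'$ with $F_i\subset S_i\subset C_i$. In particular $S_0=\{0\}$. Each member of $c$ is within $\varepsilon$ of some $C_i$, hence within $2\varepsilon$ of $S_i$. Conversely, given $S\in c'$, take the largest $i\le m$ with $S_i\subset S$. Then $F_i\subset S\subset C_{i+1}$, so $d(S,C_i)\le\varepsilon$. ∎

**Proposition 4.** *The flow $Y$ is minimal.*

*Proof.* Let $b,c\in Y$ and $\varepsilon>0$. Take $\delta$ from Proposition 2. Take the list given by Lemma 3 for $c$, and extend it to a $\delta$-dense list $x_1,\dots,x_n$.

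We choose members $\{0\}=B_0\subset B_1\subset\dots\subset B_n\ne L$ of $b$ and points $z_i\in B_i\setminus B_{i-1}$ on distinct legs. At step $i$, let $T$ be the union of $B_{i-1}$ and the legs through $z_1,\dots,z_{i-1}$. By (F1), $T$ is a proper closed subset of $L$. Since $L$ is not an isolated point of $b$, some $B_i\ne L$ in $b$ is not contained in $T$. Pick $z_i\in B_i\setminus T$.

Take a decomposition $L=A_1\vee\dots\vee A_n$ with $z_i\in A_i$, and set
$$f(z)=\min\left(1,\frac{\operatorname{dist}(z,B_{i-1})}{\operatorname{dist}(z_i,B_{i-1})}\right)x_i\qquad(z\in A_i).$$
For star-shaped $B$ and $0\le t\le1$ we have $\operatorname{dist}(tz,B)\le t\operatorname{dist}(z,B)$. So $f$ is order-preserving. Since $f(z_i)=x_i$, its image is $\delta$-dense, and there is $g\in G$ with $d(f,g)\le\varepsilon$.

The map $f$ vanishes on $B_j\cap A_i$ for $i>j$, so $S=f(B_j)$ satisfies (1). Hence the closed chain $\{f(B):B\in b\}$ is within $2\varepsilon$ of $c$, and $d(gb,c)\le3\varepsilon$. ∎

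## 4. The flow $Y$ maps to every flow

Fix a $G$-flow $X$ and a point $x_0\in X$. By an *entourage* we mean a closed symmetric neighbourhood of the diagonal in $X\times X$. Since $X$ is compact and $d(g,h)=d(gh^{-1},\mathrm{id})$, we can fix for each entourage $W$ a number $\delta_W>0$ such that
$$d(g,h)<\delta_W\ \Longrightarrow\ (gx_0,hx_0)\in W\qquad(g,h\in G).\tag{2}$$

Let $M$ be a metric space on which $G$ acts. Call a map $\phi:M\to X$ *good* if it is equivariant and, for every entourage $W$,
$$d(p,q)<\delta_W\ \Longrightarrow\ (\phi(p),\phi(q))\in W.$$
The good maps form a closed, hence compact, subset $Z(M)$ of the product space $X^M$. The family $Z(M)$ is equicontinuous. It is stable under precomposition with equivariant distance-preserving maps $M\to M$.

We use two spaces $M$. Both carry the supremum metric, and $G$ acts on both by composition.

* $E$ is the set of dense sequences $a:\mathbb N\to L$.
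* $P$ is the set of equicontinuous sequences of paths $p_n:[0,1]\to L$ such that $p_n(0)=0$, $p_n(s)\in[0,p_n(t)]$ for $s\le t$, and the points $p_n(1)$ are dense in $L$.

### Step 1. There is a good map $P\to X$.

For each $N$, fix a decomposition $L=A^N_1\vee\dots\vee A^N_N$. For $p\in P$, define an order-preserving map by
$$f_{p,N}(x)=p_n\bigl(|x|/\|A^N_n\|\bigr)\qquad(x\in A_n^N).$$
Its image contains $p_1(1),\dots,p_N(1)$. By Proposition 2 there are $g_{p,N}\in G$ with $d(f_{p,N},g_{p,N})\to0$ as $N\to\infty$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$ and put
$$\phi(p)=\lim_{N\to\mathcal U}g_{p,N}\,x_0 .$$

We have $\limsup_N d(g_{p,N},g_{q,N})\le d(p,q)$. For $h\in G$ we have $f_{hp,N}=h\circ f_{p,N}$, and so $d(g_{hp,N},hg_{p,N})\to0$ by uniform continuity of $h$. By (2), these two facts show that $\phi$ is good.

### Step 2. There is a good map $E\to X$.

Let $\Gamma$ be the group of sequences $\theta:\mathbb N\to H_+$ that take finitely many values. It acts on $P$ on the right, by the $G$-equivariant isometries $(p\theta)_n=p_n\circ\theta_n$. So it acts on $Z(P)$ by $(\theta\phi)(p)=\phi(p\theta)$.

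The sequences that are constant on the pieces of a given finite partition of $\mathbb N$ form a subgroup $H_+^k$. This subgroup acts continuously on $Z(P)$. Indeed, $\theta\mapsto p\theta$ is continuous by equicontinuity of the paths $p_n$, and the family $Z(P)$ is equicontinuous. By Step 1 and Theorem A, the subgroup has a nonempty closed set of fixed points. Finitely many partitions have a common refinement, so compactness gives $\phi\in Z(P)$ fixed by all of $\Gamma$.

For $a\in E$, define $\bar a\in P$ by $\bar a_n(t)=ta_n$, and put $\psi(a)=\phi(\bar a)$. Since $a\mapsto\bar a$ preserves distances, we only need to check equivariance. This is the identity $\phi(g\bar a)=\phi(\overline{ga})$.

Fix $g\in G$, $a\in E$ and $\varepsilon>0$. By uniform continuity of $g$, there is a sequence $b:\mathbb N\to L$ with finitely many values such that $|g(ta_n)-g(tb_n)|\le\varepsilon$ for all $n$ and $t\in[0,1]$. As $g$ maps $[0,b_n]$ homeomorphically onto $[0,g(b_n)]$, there is $\theta\in\Gamma$ with $g(tb_n)=\theta_n(t)g(b_n)$. Then
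$$|g(ta_n)-\theta_n(t)g(a_n)|\le2\varepsilon\quad\text{for all }n,t,$$
that is, $d(g\bar a,\overline{ga}\,\theta)\le2\varepsilon$. So $g\bar a$ lies in the closure of the $\Gamma$-orbit of $\overline{ga}$, and $\phi$ is constant on that closure.

### Step 3. Some good map $E\to X$ is constant on $\sim$-classes.

Let $\psi\in Z(E)$. For each surjection $u:\mathbb N\to\mathbb N$, the map $a\mapsto\psi(a\circ u)$ is also good. By compactness of $Z(E)$, it is enough to prove the following.

*Claim. For every nonempty finite $F\subset E$ and every entourage $W$, there is a surjection $u:\mathbb N\to\mathbb N$ such that $(\psi(a\circ u),\psi(b\circ u))\in W$ whenever $a,b\in F$ and $a\sim b$.*

Choose an entourage $V$ with $V\circ V\circ V\subset W$. Partition $X$ into sets $X_1,\dots,X_r$ with $X_i\times X_i\subset V$. Choose $\alpha:L\to[k]$ whose fibres have nonempty interior and diameter less than $\delta_V$. For example, send each point to a nearest point of a sufficiently dense finite set.

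Group the integers $n\in\mathbb N$ according to the value of $(\alpha(a_n))_{a\in F}$, and number the classes in order of their least elements. This gives a rigid surjection $q:\mathbb N\to[m]$ and maps $w_a:[m]\to[k]$ with
$$\alpha\circ a=w_a\circ q\qquad(a\in F).$$
Each $w_a$ is onto because $a$ is dense, and $w_a\sim\alpha\circ a$ because $q$ is rigid. So $a\sim b$ implies $w_a\sim w_b$.

Take $N$ from (B′) for $k,m,r$, and fix $e:\mathbb N\to[N]$ with all fibres infinite. For each surjection $w:[N]\to[k]$, choose $z^w\in E$ with
$$\alpha\circ z^w=w\circ e.$$
This is possible because the fibres of $w\circ e$ are infinite and those of $\alpha$ are separable. Give $w$ the colour $i$ for which $\psi(z^w)\in X_i$, and let $s:[N]\to[m]$ be given by (B′).

All fibres of $s\circ e$ are infinite, so there is a surjection $u:\mathbb N\to\mathbb N$ with $q\circ u=s\circ e$. For $a\in F$,
$$\alpha\circ a\circ u=w_a\circ s\circ e=\alpha\circ z^{w_a\circ s}.$$
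Hence $d(a\circ u,z^{w_a\circ s})<\delta_V$, and $(\psi(a\circ u),\psi(z^{w_a\circ s}))\in V$. If $a\sim b$ in $F$, then $\psi(z^{w_a\circ s})$ and $\psi(z^{w_b\circ s})$ lie in the same $X_i$. The claim follows from $V\circ V\circ V\subset W$.

### Step 4. From sequences to chains.

For $a\in E$ write $a[i]=\{a_1,\dots,a_i\}$, with $a[0]=\emptyset$, and put
$$\chi(a)=\{a[i]:i\ge1\}\cup\{L\}.$$
This is a closed chain, and the map $\chi:E\to\exp\exp L$ is equivariant. Extending the list in Lemma 3 to a dense sequence shows that
$$Y\subset\overline{\chi(E)}.\tag{3}$$

**Lemma 5.** *If $a,b\in E$ and $d(\chi(a),\chi(b))<\delta$, there are $a',b'\in E$ with $a'\sim a$, $b'\sim b$ and $d(a',b')\le\delta$.*

*Proof.* Call two points *near* if their distance is less than $\delta$. For all $i,j\ge1$,
$$a_i\text{ is near a point of }b[j],\quad\text{or}\quad b_j\text{ is near a point of }a[i].\tag{4}$$
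To see this, pick $B\in\chi(b)$ with $d(a[i],B)<\delta$. The first alternative holds if $B\subset b[j]$, and the second holds if $B\supset b[j]$.

We build a list of near pairs using two counters $i,j$, both initially $0$. At all times, the sequence of first coordinates listed so far is $\sim(a_1,\dots,a_i)$, and the sequence of second coordinates is $\sim(b_1,\dots,b_j)$. Repeat the following round.

1. If $a_{i+1}$ is near some $y\in b[j]$, append $(a_{i+1},y)$ and increase $i$ by one.
2. If $b_{j+1}$ is near some $x\in a[i]$, append $(x,b_{j+1})$ and increase $j$ by one.
3. If neither rule applied, then $a_{i+1}$ is near $b_{j+1}$ by (4). Append $(a_{i+1},b_{j+1})$ and increase both counters by one.

Each round increases $i+j$. If $i\to\infty$, then rule 2 eventually applies in every round, because $a$ is dense. So $j\to\infty$ as well. The converse is symmetric, so both counters tend to infinity. Let $a'$ and $b'$ be the two coordinate sequences of the list. ∎

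### Proof of the Theorem

Let $\psi$ be the map from Step 3. If $d(\chi(a),\chi(b))<\delta_W$, apply Lemma 5 with $\delta$ strictly between these two numbers. It gives
$$(\psi(a),\psi(b))=(\psi(a'),\psi(b'))\in W.$$
So $\chi(a)\mapsto\psi(a)$ is a well-defined, uniformly continuous, equivariant map $\chi(E)\to X$. As $X$ is compact, this map extends continuously to $\overline{\chi(E)}$, and the extension is equivariant. By (3), it restricts to a continuous equivariant map $Y\to X$.

If $X$ is minimal, this map is onto. The flow $Y$ is minimal by Proposition 4, so it is the universal minimal flow of $G$. ∎

**Remark.** On the way to the Theorem, [BK3] also describes the flow as the completion of a coset space. Such a description follows from the Theorem by general results. Since $Y$ is metrizable, it has a comeagre orbit [BMT]. The stabilizer $H$ of a chain in that orbit is then extremely amenable, and $Y$ is the completion of $G/H$ in the quotient of the right uniformity [MNT]. The intermediate results of [BK3] about $\operatorname{Aut}(\mathbb L)$ are neither needed nor reproved here.

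## References

[BK1] D. Bartošová and A. Kwiatkowska, *Lelek fan from a projective Fraïssé limit*, Fund. Math. 231 (2015), 57–79.

[BK2] D. Bartošová and A. Kwiatkowska, *Gowers' Ramsey theorem with multiple operations and dynamics of the homeomorphism group of the Lelek fan*, J. Combin. Theory Ser. A 150 (2017), 108–136.

[BK3] D. Bartošová and A. Kwiatkowska, *The universal minimal flow of the homeomorphism group of the Lelek fan*, Trans. Amer. Math. Soc. 371 (2019), 6995–7027; arXiv:1706.09154.

[BMT] I. Ben Yaacov, J. Melleray and T. Tsankov, *Metrizable universal minimal flows of Polish groups have a comeagre orbit*, Geom. Funct. Anal. 27 (2017), 67–77.

[BoK] J. Boroński and A. Kwiatkowska, *Universal minimal flows of the homeomorphism groups of pseudo-solenoids are non-metrizable*, arXiv:2607.02138.

[BO] W. D. Bula and L. G. Oversteegen, *A characterization of smooth Cantor bouquets*, Proc. Amer. Math. Soc. 108 (1990), 529–534.

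[C] W. J. Charatonik, *The Lelek fan is unique*, Houston J. Math. 15 (1989), 27–34.

[DvM] J. J. Dijkstra and J. van Mill, *Erdős space and homeomorphism groups of manifolds*, Mem. Amer. Math. Soc. 208 (2010), no. 979.

[GW] E. Glasner and B. Weiss, *The universal minimal system for the group of homeomorphisms of the Cantor set*, Fund. Math. 176 (2003), 277–289.

[GR] R. L. Graham and B. L. Rothschild, *Ramsey's theorem for $n$-parameter sets*, Trans. Amer. Math. Soc. 159 (1971), 257–292.

[I] S. Iyer, *Universal minimal flows of homeomorphism groups of continua*, arXiv:2606.20407.

[KK] W. Kubiś and A. Kwiatkowska, *The Lelek fan and the Poulsen simplex as Fraïssé limits*, arXiv:1512.09252.

[MNT] J. Melleray, L. Nguyen Van Thé and T. Tsankov, *Polish groups with metrizable universal minimal flows*, Int. Math. Res. Not. IMRN (2016), no. 5, 1285–1307.

[P] V. Pestov, *On free actions, minimal flows, and a problem by Ellis*, Trans. Amer. Math. Soc. 350 (1998), 4149–4165.

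[U] V. Uspenskij, *On universal minimal compact $G$-spaces*, Topology Proc. 25 (2000), 301–308.
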